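\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{defn}[prop]{Definition}

\newcommand{\VR}{\mathrm{VR}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp thresholds for Vietoris-Rips filtrations]{Sharp thresholds for Vietoris-Rips filtrations of metric gluings, planar graphs and minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vietoris-Rips filtration of a metric gluing agrees with the union of the filtrations of its pieces up to a factor $2$ in the scale. This needs no condition on the overlaps, and $2$ is optimal. We then consider $n$ points in a weighted graph with an excluded minor. For every $c>2$ their entire Vietoris-Rips filtration has a $c$-approximation with $O(n)$ simplices, and for every $c>1$ it has one of polynomial size. We also find the exact value of $c$ above which there are only $O(n)$ bars with death/birth ratio larger than $c$. It is $3/2$ for planar graphs, for graphs on any fixed surface and for $\K_4$- and $\K_5$-minor-free graphs. It is $2$ for $\K_h$-minor-free graphs, for every $h\geq 6$.
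\end{abstract}

\maketitle

\section{Introduction}
The Vietoris-Rips filtration of an $n$-point metric space has $2^n-1$ simplices, so one would like to obtain its homology from small pieces of the space. The difficulty is that the construction does not respect gluing. If $Z$ is glued from $X$ and $Y$, the inclusion $\VR_r(X)\cup\VR_r(Y)\subset\VR_r(Z)$ need not be a weak equivalence. Adamaszek et al.~\cite{gluings} showed that it is one for wedge sums and for certain gluings along short paths, with the aim of describing the persistent homology of large families of metric graphs. Chach\'olski, Jin, Scolamiero and Tombari~\cite{CJST} asked how far from a weak equivalence it is in general. They estimated its homotopy fibers by obstruction complexes and deduced, under a metric condition on $X\cap Y$, that these fibers are simply connected. They also showed that this condition does not make the fibers $2$-connected.

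Our first observation is that all such failures are short-lived. Theorem~\ref{gluing} states that, for any number of metric spaces glued along a tree, the union of their Vietoris-Rips filtrations is a $2$-approximation (see Definition~\ref{approx}) of the filtration of the glued space. The factor $2$ cannot be lowered, even for two pieces (see~\ref{gluingsharp}). For a weighted graph of treewidth $k$ on $n$ vertices, this gives a $2$-approximation with at most $2^kn$ simplices.

This raises the question of which graph metrics have approximations of linear size, and how accurate these can be. Sheehy~\cite{Sheehy} constructed such approximations, of any accuracy, for metrics of bounded doubling dimension. That hypothesis fails already for stars. There are constructions for arbitrary metrics~\cite{CKR,Comb}, but McCabe~\cite{McCabe} proved that in this generality linear size is impossible at every fixed factor. We know of no earlier linear bound for planar graph metrics, at any factor.

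We treat arbitrary sets of $n$ vertices in weighted graphs with no $\K_h$ minor. These include finite subsets of Riemannian surfaces of bounded genus, with no assumption on curvature or on the sampling. Theorem~\ref{linear} gives a $c$-approximation with $O(n)$ simplices for every $c>2$, whatever $h$ is. Our main result, Theorem~\ref{main}, locates the exact threshold in terms of barcodes. Call a bar $[b,e)$ $c$-long if $e>cb$, and put
\[\theta_4=\theta_5=3/2,\qquad \theta_h=2\quad\text{for } h\geq 6.\]
The largest possible number of $c$-long bars, in all degrees together, is:
\begin{itemize}
\item linear in $n$ if $c>\theta_h$;
\item polynomial, and at least quadratic, if $1<c<\theta_h$;
\item exponential if $c=1$.
\end{itemize}
For planar graphs, and for graphs on any fixed surface, the same holds with threshold $3/2$. The jump at $2$ is large: for every $c<2$ the exponent grows at least exponentially with $h$ (see~\ref{ex2}).

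We use three theorems from graph theory: shortcut partitions~\cite{shortcut}, bounds on weak colouring numbers~\cite{wcol}, and layered tree decompositions~\cite{DMW}. The idea of ordering clusters of small diameter, so that weak colouring numbers apply to weighted graphs, is due to Bourneuf and Pilipczuk~\cite{BP}. Their sparse covers, and the earlier ones of Filtser~\cite{Filtser}, would give the factor $4+\eps$ in Theorem~\ref{linear}. Reaching $2$ takes a new covering theorem (Section~\ref{covers}). Below $2$ sparse covers do not exist even for trees, and the threshold $3/2$ comes from a decomposition into homotopy push-outs along a tree (Section~\ref{planar}).

The bound at $3/2$ is proved for barcodes only, whereas the other upper bounds hold for homotopy types. We do not decide the boundary case $c=\theta_h$. The constants in Sections~\ref{minors}--\ref{poly} are very large, and we make no claims about running time.

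\section{Small categories and approximations}
\begin{point}\label{quillen}
As in~\cite{CJST}, a simplicial complex is identified with the inclusion poset of its non-empty simplices, and $\Delta[X]$ is the simplex on a set $X$. Homotopical notions for small categories refer to the realizations of their nerves. We use Quillen's Theorem~A~\cite{Quillen}: a functor $f$ is a weak equivalence if all the categories $f\!\downarrow\! j$ are contractible, or if all the categories $j\!\uparrow\! f$ are.
\end{point}

\begin{point}
A {\bf filtration} is an increasing family $F=(F_r)_{r\geq0}$ of small categories. Two filtrations are {\bf equivalent} if their realizations are connected by a zigzag of weak equivalences natural in $r$. The {\bf size} of a filtration by simplicial complexes is the number of simplices in $\bigcup_r F_r$. For a metric space $Z$, the complex $\VR_r(Z)$ consists of the non-empty finite subsets of diameter at most $r$.
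\end{point}

\begin{defn}\label{approx}
Let $c\geq1$. A filtration $F$ is a {\bf $c$-approximation} of $\VR(Z)$ if there are filtrations $F'$ equivalent to $F$ and $R'$ equivalent to $\VR(Z)$ such that $F'_r\subset R'_r\subset F'_{cr}$ for all $r$.
\end{defn}

After rescaling, this is a multiplicative $\sqrt c$-homotopy interleaving in the sense of~\cite{BlumbergLesnick}. In papers that use that symmetric convention, our factor $2$ reads $\sqrt2$.

\begin{point}\label{bars}
Homology has coefficients in an arbitrary field. We write $\beta(K)$ and $\beta(K,L)$ for the total dimensions of $H_*(K)$ and $H_*(K,L)$. Let $Z$ be finite. By algebraic stability~\cite{BauerLesnick}, the $c$-long bars of $\VR(Z)$ are matched injectively with bars of any $c$-approximation. Their number is therefore at most the size of that approximation.
\end{point}

\begin{prop}\label{model}
Let $N$ and $V$ be filtrations by simplicial complexes. Let $f$ be an inclusion reversing map from $\bigcup N_r$ to $\bigcup V_r$ with $f(N_r)\subset V_r$. Assume that, for all $r$ and all $\sigma$ in $V_r$, the complex $N_r(\sigma):=\{\alpha\in N_r\mid \sigma\subset f(\alpha)\}$ is contractible. Then $N$ and $V$ are equivalent.
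\end{prop}
\begin{proof}
The functors $f\colon N_r^{\mathrm{op}}\to V_r$ are natural in $r$, and $\sigma\!\uparrow\! f=N_r(\sigma)^{\mathrm{op}}$.
\end{proof}

\begin{point}\label{trees}
A {\bf tree decomposition} of a graph is a family of sets of vertices $B_t$, called bags, indexed by the nodes of a tree $T$. Every edge must lie in a bag, and $T_q:=\{t\mid q\in B_t\}$ must be a non-empty subtree for every vertex $q$. The graph has treewidth at most $k$ if the bags can be chosen with at most $k+1$ elements. We use the following standard facts.
\begin{itemize}
\item If $X$ is a connected set of vertices, then $T_X:=\bigcup_{q\in X}T_q$ is a subtree. If it meets both sides of an edge $tt'$ of $T$, then $X$ meets $B_t\cap B_{t'}$.
\item Finitely many pairwise intersecting subtrees have a common node (the Helly property).
\end{itemize}
\end{point}

\section{Metric gluings}
\begin{point}[\bf Starting input I]\label{inputI}
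{\em $(Z,d)$ is a metric space covered by subsets $X_t$, called pieces, indexed by the nodes of a tree $T$. For every $z$, the set $T_z:=\{t\mid z\in X_t\}$ is a subtree. For all $x,y$ there is a chain $x=z_0,\dots,z_k=y$ in which consecutive points lie in a common piece and $\sum_i d(z_{i-1},z_i)=d(x,y)$.}
\end{point}

For two pieces this is a metric gluing as in~\cite{gluings,CJST} in which the infima defining the distances are attained, as they are when the overlap is compact. In that case $U_r:=\bigcup_t\VR_r(X_t)$ is the homotopy push-out of the complexes of the two pieces. The following theorem is a sharp quantitative counterpart of the coarse Mayer-Vietoris principle of~\cite{HRY}. The first step of its proof extends the argument with the poset $P$ in~\cite[Section 7]{CJST}.

\begin{thm}\label{gluing}
Notation as in~\ref{inputI}. The filtration $U_r=\bigcup_t\VR_r(X_t)$ is a $2$-approximation of $\VR(Z)$.
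\end{thm}
\begin{proof}
For a finite non-empty $\sigma\subset Z$, let $C_\sigma$ be the complex of those subsets of $\sigma$ that lie in a piece. It is the nerve of the subtrees $T_z$, $z\in\sigma$, so it has the homotopy type of a forest. Let $P_r$ be the poset of those $\sigma$ in $\VR_r(Z)$ for which $C_\sigma$ is connected, and hence contractible. The inclusion $i\colon U_r\subset P_r$ is a weak equivalence, since $i\!\downarrow\!\sigma=C_\sigma$.

Choose a chain as in~\ref{inputI} for every pair of points, and let $\phi(\sigma)$ be the union of the chains of all the pairs $x,y$ in $\sigma$. Then $\phi$ preserves inclusions, $\sigma\subset\phi(\sigma)$, and $C_{\phi(\sigma)}$ is connected. Every point of a chain is within $d(x,y)/2$ of one of its ends. Thus $\diam\phi(\sigma)\leq2\diam\sigma$, and $\phi$ maps $\VR_r(Z)$ to $P_{2r}$.

It remains to replace $\phi$ by an inclusion. Put $E_{a,b}:=(P_a\times\{0\})\sqcup(\VR_b(Z)\times\{1\})$. Declare $(\sigma,i)\leq(\tau,j)$ if $\sigma\subset\tau$ and, in the case $(i,j)=(1,0)$, also $\phi(\sigma)\subset\tau$. This relation is transitive because $\phi$ preserves inclusions. Consider the functors
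\begin{align*}
f&\colon E_{r,r}\to\VR_r(Z), & f(\sigma,i)&=\sigma,\\
g&\colon E_{r,r/2}\to P_r, & g(\sigma,0)&=\sigma,\quad g(\sigma,1)=\phi(\sigma).
\end{align*}
Both are natural in $r$. The object $(\tau,1)$ is terminal in $f\!\downarrow\!\tau$ and $(\tau,0)$ is terminal in $g\!\downarrow\!\tau$, so both are weak equivalences. Finally $E_{r,r/2}\subset E_{r,r}\subset E_{2r,r}$.
\end{proof}

A {\bf weighted graph} is a finite connected graph with positive edge lengths. Its vertices carry the shortest path metric.

\begin{cor}
Let $Z$ be the vertex set of a weighted graph of treewidth $k$. Then $\VR(Z)$ has a $2$-approximation of dimension at most $k$ and size at most $2^k|Z|$.
\end{cor}
\begin{proof}
Take the bags as pieces, and choose a root of $T$. Let $t_z$ be the node of $T_z$ closest to the root. A simplex of $U_r$ lies in $B_{t_z}$ for a vertex $z$ of this simplex with $t_z$ farthest from the root. Each $z$ accounts for at most $2^k$ simplices.
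\end{proof}

\begin{point}\label{gluingsharp}
The factor $2$ in Theorem~\ref{gluing} is optimal. Let $C$ be the $7$-cycle with unit edges and give $M:=C\times C$ the maximum metric. The M\"obius band $\VR_2(C)$ collapses onto the circle $\VR_1(C)$. Vietoris-Rips complexes take maximum products to products up to natural homotopy equivalence~\cite{AA}. Hence $\VR_1(M)\subset\VR_2(M)$ is an equivalence between complexes with the homotopy type of a torus.

Give $M\times\{0,1\}$ the maximum metric and connect points at distance $1$ by unit edges. Subdivide every edge between the two levels at its midpoint. Let $A$ be the set of midpoints and $Z$ the set of all vertices. Then $Z$ is the gluing of $X:=(M\times\{0\})\cup A$ and $Y:=(M\times\{1\})\cup A$. For $v$ not in $A$, let $A_v$ be the set of midpoints adjacent to $v$. Distances in $A$ are integers, and pairwise adjacent edges of a bipartite graph have a common end. So every subset of $A$ of diameter less than $2$ lies in some $A_v$.

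The complex $\VR_1(Z)$ is the union of $\VR_1(M\times\{0,1\})$, the simplices $\Delta[A_v\cup\{v\}]$, and the triangles $\{x,a,y\}$ with $a$ the midpoint of $xy$. Collapse each $\Delta[A_v\cup\{v\}]$ onto its edges at $v$, and then each triangle onto $xy$. This shows that $\VR_1(Z)$ has the homotopy type of a torus, so $\dim H_2(\VR_1(Z))=1$.

Let $1\leq c<2$. Then $\VR_c(A)=\bigcup_v\Delta[A_v]$. No point lies in three of the sets $A_v$, so $H_2(\VR_c(A))=0$ by the nerve theorem. Therefore $H_2(\VR_c(X))\oplus H_2(\VR_c(Y))$ injects into $H_2(U_c)$. Sending each midpoint to the end of its edge at level $0$ defines a simplicial map $\VR_c(X)\to\VR_2(M)$. Its restriction to $\VR_1(M)$ is the equivalence above, and the same holds for $Y$. Thus $H_2(U_1)\to H_2(U_c)$ has rank at least $2$ and cannot factor through $H_2(\VR_1(Z))$. So $U$ is not a $c$-approximation.
\end{point}

\section{Graphs with an excluded minor}\label{minors}
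\begin{point}
We write $\K_h$ and $\K_{a,b}$ for the complete and complete bipartite graphs. For a class of graphs $\mathcal G$, a {\bf $\mathcal G$-metric} is a set $Z$ of vertices of a weighted graph in $\mathcal G$, with the restricted metric. We put $n:=|Z|$. The graph itself may be much larger than $Z$. For example, a finite subset of a closed Riemannian surface is a $\mathcal G$-metric for the class of graphs embeddable in that surface: draw one minimizing geodesic between every two of its points.

From now on a {\bf constant} is a number that depends only on the class and on the accuracy parameters $c$, $\delta$, $\eps$.
\end{point}

\begin{thm}[{\cite[Theorem 1.2]{shortcut}}]\label{shortcut}
For every $h$ there is $h_0$ with the following property. Let $G$ be a weighted $\K_h$-minor-free graph and $\rho>0$. Then there is a partition of its vertices into connected parts of diameter at most $\rho$ for which the graph $\bar G$, obtained by contracting the parts, satisfies the following. If $d(u,v)\leq\rho$, then the parts of $u$ and $v$ are connected in $\bar G$ by a path with at most $h_0$ edges, all of whose parts meet a shortest path from $u$ to $v$.
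\end{thm}

\begin{point}[\bf Starting input II]\label{inputII}
{\em $G$ is a weighted $\K_h$-minor-free graph, $Z$ is a set of its vertices, $r>0$, $1/\delta$ is a positive integer, $\rho:=\delta r$, and $\bar G$ is given by Theorem~\ref{shortcut}.}
\end{point}

We choose one vertex of $G$ in every part and use it as the name of that part. The part of $x$ is denoted by $\bar x$. The letter $d$ always refers to $G$, while distances in $\bar G$ are counted in {\bf steps}. We write $\langle x,q\rangle$ for $d(x,q)$ rounded up to a multiple of $\rho$.

\begin{defn}
A {\bf route} from $x$ to $y$ is a sequence $(v_0,q_0),\dots,(v_k,q_k)$ of pairs of vertices of $G$ and $\bar G$, starting with $(x,\bar x)$ and ending with $(y,\bar y)$. Consecutive $q_i$ must be equal or adjacent in $\bar G$, and $d(v_i,q_i)\leq2\rho$ for all $i$. The route {\bf visits} the vertices $q_i$. Its {\bf length} is $\sum_i d(v_{i-1},v_i)$.
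\end{defn}

Routes can be reversed and concatenated. If two routes visit the same vertex, we can switch there from one to the other, at the cost of at most $4\rho$ in length. If a route of length $\Lambda$ from $x$ to $y$ visits $q$, then the triangle inequality gives
\begin{equation}\label{visit}
\langle x,q\rangle+\langle y,q\rangle\leq\Lambda+6\rho.
\end{equation}

\begin{prop}
Notation as in~\ref{inputII}. There is a constant $H$ such that, whenever $d(x,y)\leq r$, there is a route $\gamma_{xy}$ from $x$ to $y$ of length $d(x,y)$ with at most $H$ terms.
\end{prop}
\begin{proof}
Cut the vertices of a shortest path from $x$ to $y$ greedily into consecutive blocks of length at most $\rho$. The first vertices of successive blocks are more than $\rho$ apart, so there are at most $1/\delta+1$ blocks. For a block from $u$ to $v$, take the path $\bar u=q_0,\dots,q_l=\bar v$ of Theorem~\ref{shortcut}, and list $(u,q_0),\dots,(u,q_l)$. We have $d(u,q_i)\leq2\rho$. Concatenate these lists and append $(y,\bar y)$.
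\end{proof}

We fix these routes, with $\gamma_{yx}$ the reverse of $\gamma_{xy}$ and $\gamma_{xx}$ consisting of one term.

\begin{point}\label{order}
Given a linear order $\prec$ on the vertices of $\bar G$, let $W_k(q)$ be the set of those $m$ for which there is a walk of at most $k$ steps from $q$ to $m$ whose smallest vertex is $m$. By~\cite{wcol}, for all $h$ and $k$ there is a number $w$ such that every $\K_h$-minor-free graph has an order with $|W_k(q)|\leq w$ for all $q$. As $\bar G$ is a minor of $G$, we can fix such an order for $k=10H$. We write $W:=W_{10H}$. Thus $q\in W(q)$ and $|W(q)|\leq w$ for a constant $w$.
\end{point}

\begin{point}\label{witness}
A vertex $m$ of $\bar G$ is an {\bf $s$-witness} for $x,y$ if
\[m\in W(\bar x)\cap W(\bar y)\quad\text{and}\quad\langle x,m\rangle+\langle y,m\rangle\leq s.\]
The case $x=y$ is allowed. If there is an $s$-witness, then $d(x,y)\leq s$. Conversely, let $m$ be the smallest vertex visited by a route from $x$ to $y$ of length $\Lambda$ with at most $10H$ terms. Then $m\in W(q)$ for every visited $q$. By~\eqref{visit}, $m$ is a $(\Lambda+6\rho)$-witness for $x,y$.
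\end{point}

\section{Covers}\label{covers}
In the covers of~\cite{Filtser,BP}, every ball of radius $r$ lies in a set of diameter $(4+\eps)r$. We need to cover all sets of diameter $r$, and these need not lie in any ball of radius less than $r$. The proof below rests on the fact that a graph has diameter at most $3$ or its complement has diameter at most $2$.

\begin{thm}\label{cover}
Notation as in~\ref{inputII}. There are a constant $\kappa$ and a family $\mathcal U$ of sets of vertices of $G$ such that:
\begin{enumerate}
\item every member of $\mathcal U$ has diameter at most $(2+6\delta)r$;
\item every vertex belongs to at most $\kappa$ members;
\item every set of diameter at most $r$ is contained in a member.
\end{enumerate}
\end{thm}
\begin{proof}
For a vertex $m$ of $\bar G$, put $D_m:=\{x\mid m\in W_{4H}(\bar x)\}$. Call $u,v$ in $D_m$ {\em compatible} if $\langle u,q\rangle+\langle v,q\rangle\leq2r+6\rho$ for some $q$ in $W(m)$. Let $\mathcal U$ consist, for all $m$, of the maximal subsets of $D_m$ in which any two points, equal or not, are compatible. Then (1) holds.

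Compatibility depends only on the functions $\langle u,-\rangle$ on $W(m)$, with values above $2r+6\rho$ replaced by $\infty$. There are at most $(2/\delta+8)^w$ such functions, and a maximal subset is determined by the functions that occur in it. Every vertex lies in at most $w$ of the sets $D_m$. This gives (2).

Let $\diam\sigma\leq r$. For (3) we need an $m$ such that $\sigma\subset D_m$ and any two points of $\sigma$ are compatible. If $\sigma=\{x\}$, take $m=\bar x$. Assume $|\sigma|\geq2$, and observe:
\begin{itemize}
\item[$(*)$] Let $L$ be a connected graph on $\sigma$ of diameter at most $3$, and let $m'$ be the smallest vertex visited by the routes $\gamma_{xy}$ of its edges. Then $\sigma\subset D_{m'}$.
\end{itemize}
Indeed, from any point of $\sigma$ one reaches $m'$ along at most four of these routes.

By $(*)$ for the complete graph, there is an $m$ with $\sigma\subset D_m$. Take the largest such $m$. Let $L$ be the graph on $\sigma$ whose edges are the pairs $x\neq y$ for which $\gamma_{xy}$ visits only vertices larger than $m$. By $(*)$ and maximality, there are $p_1,p_2$ in $\sigma$ whose distance in $L$ is at least $4$, possibly infinite.

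Suppose $x\neq y$ in $\sigma$ is not an edge of $L$, and let $q\preceq m$ be the smallest vertex visited by $\gamma_{xy}$. We can walk from $m$ to $\bar x$ in at most $4H$ steps through vertices $\succeq m$, and then along $\gamma_{xy}$ to $q$. Hence $q\in W(m)$. So the route of every non-edge visits $W(m)$.

Let $u,v\in\sigma$. If, for some $i$, both are at distance at least $2$ from $p_i$ in $L$, concatenate $\gamma_{up_i}$ and $\gamma_{p_iv}$. Otherwise one of them is within distance $1$ of $p_1$ and the other within distance $1$ of $p_2$. Then $uv$ is a non-edge, and we take $\gamma_{uv}$. In both cases we have a route from $u$ to $v$ of length at most $2r$ that visits $W(m)$. By~\eqref{visit}, $u$ and $v$ are compatible.
\end{proof}

In a star with edges of length $r$, a set of diameter less than $2r$ contains at most one edge. So the factor in (1) cannot be brought below $2$.

\section{Approximations of linear size}
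To combine the scales we use nested nets, as in~\cite{Sheehy}. The count in Proposition~\ref{netcount} replaces the doubling hypothesis, and holds in every finite metric space.

\begin{point}\label{nets}
Let $Z$ be a metric space with $n$ points and $0<\eps\leq1$. Put $\lambda:=1+\eps$ and $r_j:=\lambda^j$ for $j\in\mathbb Z$. Put $Z_j:=Z$ for $j$ very negative. Then, inductively, let $Z_j$ be a maximal subset of $Z_{j-1}$ whose points are more than $\eps^2r_j/4$ apart. Let $p_j\colon Z\to Z_j$ be the composition of $p_{j-1}$ with a nearest point retraction $Z_{j-1}\to Z_j$, starting from the identity. The map $p_j$ is a retraction, it factors through $p_l$ for $l\leq j$, and
\[d(z,p_jz)\leq\sum_{l\leq j}\eps^2r_l/4\leq\eps r_j/2.\]
Let $A_j^s$ be the set of points of $Z_j$ that are within $r_{j+s}$ of another point of $Z_j$.
\end{point}

\begin{prop}\label{netcount}
Notation as in~\ref{nets}. For every $s\geq0$ there is a number $C$, depending only on $s$ and $\eps$, such that $\sum_j|A_j^s|\leq Cn$.
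\end{prop}
\begin{proof}
Choose an integer $u$ with $\eps^2\lambda^u/4\geq2\lambda^s$. The points of $Z_{j+u}$ are more than $2r_{j+s}$ apart. For each point of $A_j^s\cap Z_{j+u}$ choose another point of $Z_j$ within $r_{j+s}$ of it. The chosen points are distinct and lie outside $Z_{j+u}$. Hence $|A_j^s|\leq2|Z_j\setminus Z_{j+u}|$. Each point belongs to $Z_j\setminus Z_{j+u}$ for at most $u$ values of $j$, so we can take $C=2u$.
\end{proof}

The complex in the next proof is a variant of the nerves of maximal simplices used by Lesnick and McCabe~\cite{LM1,LM2}.

\begin{thm}\label{linear}
Fix $h$ and $c>2$. For every $\K_h$-minor-free metric $Z$ with $n$ points, $\VR(Z)$ has a $c$-approximation of size $O(n)$ and of dimension bounded by a constant.
\end{thm}
\begin{proof}
Choose $\delta$ and $\eps$ such that $b:=2+6\delta$ satisfies $b\lambda^3\leq c$. Let $\mathcal U_j$ be the family of Theorem~\ref{cover} at the scale $r_{j+1}$, and let $\mathcal V_j$ consist of the non-empty sets $p_j^{-1}(U)$ with $U\in\mathcal U_j$. The map $p_j$ changes distances by at most $\eps r_j$. So every subset of $Z$ of diameter at most $r_j$ lies in a member of $\mathcal V_j$, and the members have diameter at most $br_{j+2}$. Every point lies in at most $\kappa$ of them. Put
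\[V_j:=\bigcup_{l\leq j}\ \bigcup_{F\in\mathcal V_l}\Delta[F],\qquad\text{so that}\qquad\VR_{r_j}(Z)\subset V_j\subset\VR_{br_{j+2}}(Z).\]
If $V_j$ is made to appear at the scale $br_{j+2}$, we obtain a $b\lambda^3$-approximation. It remains to find an equivalent filtration of linear size.

Let $\mathcal M_j$ be the set of maximal simplices of $V_j$. For $j$ very negative these are the singletons. Let $N_j$ be the complex of the non-empty families $\alpha$ such that $\bigcap\alpha\neq\emptyset$ and $\alpha\subset\mathcal M_{l-1}\cup\mathcal M_l$ for some $l\leq j$. A set that belongs to several $\mathcal M_l$ gives only one vertex.

We apply Proposition~\ref{model} to $f(\alpha):=\bigcap\alpha$. For $\sigma\in V_j$, let $\mathcal M_l(\sigma)$ consist of the members of $\mathcal M_l$ that contain $\sigma$. Then
\[N_j(\sigma)=\bigcup_{l\leq j}\Delta[\mathcal M_{l-1}(\sigma)\cup\mathcal M_l(\sigma)].\]
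A member of $\mathcal M_l$ that is a simplex of $V_{l-1}$ belongs to $\mathcal M_{l-1}$. So the $l$-th simplex in this union meets the union of the earlier ones in $\Delta[\mathcal M_{l-1}(\sigma)]$, which is non-empty as soon as that earlier union is. By induction $N_j(\sigma)$ is contractible. Hence $N$ and $V$ are equivalent.

To count simplices, choose an integer $s$ with $\lambda^s\geq b\lambda^2$. Members of $\mathcal V_l$ have diameter at most $r_{l+s}$. For $l\leq j-s$ they are thus contained in members of $\mathcal V_j$. It follows that
\[\mathcal M_{j-1}\cup\mathcal M_j\subset\mathcal V_{j-s}\cup\dots\cup\mathcal V_j.\]
Each point lies in at most $(s+1)\kappa$ of these sets, which bounds the dimension. Moreover each of these sets is a union of fibers of $p_{j-s}$.

Let $\alpha\in N_j\setminus N_{j-1}$. Then $\bigcap\alpha$ contains a point $z$ of $Z_{j-s}$, and some $F$ in $\alpha$ belongs to $\mathcal M_j\setminus\mathcal M_{j-1}$. This $F$ is not in $V_{j-1}$, so its diameter exceeds $r_{j-1}$. The fibers of $p_{j-s}$ have diameter at most $r_{j-1}$, so $F$ contains a second point of $Z_{j-s}$. As $\diam F\leq r_{j+s}$, we get $z\in A_{j-s}^{2s}$. Given $j$ and $z$, there are at most $2^{(s+1)\kappa}$ choices for $\alpha$. The size of $N$ is therefore at most $n+2^{(s+1)\kappa}\sum_j|A_j^{2s}|$, which is $O(n)$ by Proposition~\ref{netcount}.
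\end{proof}

\section{Planar graphs}\label{planar}
A graph is called apex if it becomes planar after deleting one vertex.

\begin{point}[\bf Starting input III]\label{inputIII}
{\em Notation as in~\ref{inputII}. In addition $G$ belongs to a minor-closed class $\mathcal G$ that excludes some apex graph and some $\K_{4,p}$. The word witness means $(3r/2+10\rho)$-witness.}
\end{point}

The $\K_5$-minor-free graphs form such a class, since $\K_5$ is apex and is a minor of $\K_{4,4}$. So do the graphs of Euler genus at most $g$, which exclude the apex graph $\K_{3,2g+3}$. The number $3/2$ comes from the following statement about four points.

\begin{prop}\label{four}
Notation as in~\ref{inputIII}. Let $x_1,x_2,y_1,y_2$ be vertices of $G$, not necessarily distinct, at pairwise distances at most $r$. Assume that $a$ is visited by $\gamma_{x_1x_2}$, or by $\gamma_{x_iy_j}$ for two different pairs of indices $(i,j)$. Then $W(a)$ contains a witness for $x_1,x_2$ or a witness for $y_1,y_2$.
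\end{prop}
\begin{proof}
By~\ref{witness} it suffices to find a route from $x_1$ to $x_2$, or from $y_1$ to $y_2$, that visits $a$, has at most $3H$ terms, and has length at most $3r/2+4\rho$. If $\gamma_{x_1x_2}$ visits $a$, it is such a route. Otherwise, up to renumbering and exchanging the letters $x$ and $y$, there are two cases.

Suppose $\gamma_{x_1y_1}$ and $\gamma_{x_2y_2}$ visit $a$. Switching at $a$ gives a route from $x_1$ to $x_2$ and a route from $y_1$ to $y_2$, of total length at most $2r+8\rho$. Take the shorter one.

Suppose $\gamma_{x_1y_1}$ and $\gamma_{x_1y_2}$ visit $a$, after initial segments of lengths $\alpha_1\leq\alpha_2$. Switching at $a$ gives a route from $y_1$ to $y_2$ of length at most $2r-2\alpha_1+4\rho$. Going from $x_1$ to $a$, back to $x_1$, and then along $\gamma_{x_1x_2}$ gives a route of length at most $r+2\alpha_1$. The total is at most $3r+4\rho$. Again take the shorter one.
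\end{proof}

\begin{point}\label{thin}
Call a tree decomposition of $\bar G$ {\bf thin} if every bag has at most $\psi(k)$ vertices within $k$ steps of any given vertex, for a function $\psi$ depending only on $\mathcal G$ and $\delta$. By~\cite{DMW}, a minor-closed class that excludes an apex graph has bounded layered treewidth. This means that there is an $\ell$ such that each of its graphs has a tree decomposition and a partition into numbered layers, with edges only within a layer or between consecutive layers, such that each bag has at most $\ell$ vertices in each layer. Thus $\bar G$ has a thin tree decomposition, with $\psi(k)=\ell(2k+1)$.
\end{point}

\begin{defn}
Let $I$ be a set of vertices of $\bar G$. A {\bf bridge} of $I$ is a connected set $X$ of at most $5H$ vertices of $\bar G$ that has at least four neighbours in $I\setminus X$. Put
\[I^+:=\bigcup_{a\in I}W(a)\ \cup\ \{\min X\mid X\text{ is a bridge of }I\}.\]
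\end{defn}

Note that $I\subset I^+$ and that the operation $I\mapsto I^+$ preserves inclusions.

\begin{prop}\label{closure}
Notation as in~\ref{inputIII}. If $(B_t)$ is a thin tree decomposition of $\bar G$, then so is $(B_t^+)$.
\end{prop}
\begin{proof}
Let $m\in B_t^+$. We find a subtree that contains $t$ and $T_m$ and at all of whose nodes $t'$ we have $m\in B_{t'}^+$. If $m\in W(a)$ with $a\in B_t$, let $A:=\{a\}$ and let $X$ be the set of vertices of a walk that shows this. Otherwise let $X$ be a bridge of $B_t$ with minimum $m$, and let $A\subset B_t\setminus X$ consist of four of its neighbours. In both cases $m\in A^+$, and $m\in W(q)$ for all $q$ in $X$. So $m\in B_{t'}^+$ for all $t'$ in $\bigcap_{a\in A}T_a$ and for all $t'$ in $T_X$. Each $T_a$ contains $t$ and meets $T_X$. By the Helly property $\bigcap_{a\in A}T_a$ meets $T_X$, and their union is the required subtree. Thus $(B_t^+)$ is a tree decomposition.

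Fix a set $A$ of four vertices, and a family $\mathcal X$ of bridges of $A$ with distinct minima. If two members $X,X'$ intersect and $\min X\prec\min X'$, then $\min X\in W(\min X')$. Repeatedly select the member with the largest minimum and discard all the members that meet it. Each round removes at most $w$ members, so we select at least $|\mathcal X|/w$ disjoint bridges. As $\bar G$ has no $\K_{4,p}$ minor, $|\mathcal X|<wp$.

A vertex of $B_t^+$ within $k$ steps of $q$ arises from one or four vertices of $B_t$ within $k+10H$ steps of $q$. There are thus at most $w\psi(k+10H)+wp\,\psi(k+10H)^4$ such vertices.
\end{proof}

\begin{point}\label{defV}
Fix a thin tree decomposition $(B_t)$ of $\bar G$, with subtrees $T_q$ as in~\ref{trees}. Let $J_t$ be obtained from $B_t$ by applying $I\mapsto I^+$ exactly $5H+1$ times. By Proposition~\ref{closure}, $(J_t)$ is a thin tree decomposition.

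For a set $I$ of vertices of $\bar G$, let $V[I]$ be the complex of the non-empty $\sigma\subset Z$ in which any two points, equal or not, have a witness in $I$. Put
\[V:=\bigcup_tV[J_t],\qquad T_{xy}:=\{t\mid J_t\text{ contains a witness for }x,y\}.\]
The set $T_{xy}$ is the union, over the witnesses $m$ for $x,y$, of the subtrees $\{t\mid m\in J_t\}$. Each of these contains $T_{\bar x}$ and $T_{\bar y}$, since $m\in W(\bar x)\cap W(\bar y)$. So $T_{xy}$ is empty or is a subtree containing $T_{\bar x}\cup T_{\bar y}$.
\end{point}

\begin{prop}\label{sandwich}
Notation as in~\ref{inputIII} and~\ref{defV}. We have
\[\VR_r(Z)\subset V\subset\VR_{3r/2+10\rho}(Z).\]
\end{prop}
\begin{proof}
The second inclusion follows from~\ref{witness}. Let $\diam\sigma\leq r$. For $x,y$ in $\sigma$ the subtree $T_{xy}$ is non-empty, by~\ref{witness} applied to $\gamma_{xy}$. We need a node common to all these subtrees. By the Helly property it is enough to show that any two of them meet.

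Suppose that $T_{x_1x_2}$ and $T_{y_1y_2}$ are disjoint, so that they lie on different sides of an edge $tt'$ of $T$. Then $J_t\cap J_{t'}$ contains no witness for either pair. Put $I_0:=B_t\cap B_{t'}$ and $I_{k+1}:=I_k^+$, so that $I_{5H+1}\subset J_t\cap J_{t'}$. By~\ref{trees}, each of the four routes $\gamma_{x_iy_j}$ visits $I_0$.

Let $0\leq k\leq5H$. For $a$ in $I_k$ we have $W(a)\subset J_t\cap J_{t'}$. Proposition~\ref{four} then shows that $\gamma_{x_1x_2}$ does not visit $I_k$, and that no vertex of $I_k$ is visited by two of the four routes. Let $X_k$ consist of the vertices visited by $\gamma_{x_1x_2}$, together with those visited by each $\gamma_{x_iy_j}$ before its first visit to $I_k$. This set is non-empty, connected and disjoint from $I_k$, and it has at most $5H$ elements. The four first visits are distinct neighbours of $X_k$. Hence $X_k$ is a bridge of $I_k$, and $\min X_k\in I_{k+1}$.

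As the sets $I_k$ increase, the sets $X_k$ decrease. They do so strictly, because $X_{k+1}$ is disjoint from $I_{k+1}$. This gives $5H+1$ strictly decreasing non-empty sets with at most $5H$ elements, which is impossible.
\end{proof}

\begin{prop}\label{betti}
Notation as in~\ref{inputIII} and~\ref{defV}. There is a constant $C$ such that $\beta(V)\leq C|Z|$.
\end{prop}
\begin{proof}
Choose a root of $T$, and add the complexes $V[J_t]$ one at a time, parents before children. Let $t'$ be the parent of $t$. We claim that $V[J_t]$ meets the union of the earlier complexes in $V[J_t\cap J_{t'}]$. Indeed, let $x,y$ belong to a simplex of this intersection. Then $T_{xy}$ meets both sides of the edge $tt'$. It is a union of subtrees with a common node, one for each witness, so one of these subtrees meets both sides. That witness lies in $J_t\cap J_{t'}$. The opposite inclusion is clear.

Each step is thus a homotopy push-out along $V[J_t\cap J_{t'}]\subset V[J_t]$. With $J_{t'}:=\emptyset$ when $t$ is the root, we get
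\[\beta(V)\leq\sum_t\beta\big(V[J_t],V[J_t\cap J_{t'}]\big).\]
Pass from $J_t\cap J_{t'}$ to $J_t$ by adding one vertex at a time. Every vertex $m$ of $\bar G$ is added at exactly one node. The complex can change only if $m\in W(\bar x)$ for some $x$ in $Z$, which holds for at most $w|Z|$ vertices. It therefore suffices to bound $\beta(V[I\cup\{m\}],V[I])$ by a constant whenever $I\cup\{m\}\subset J_t$.

A simplex of $V[I\cup\{m\}]$ that is not in $V[I]$ contains a point $x$ with $m\in W(\bar x)$, and $W(\bar y)$ meets $W(\bar x)$ for each of its points $y$. So it is contained in the set $Z'$ of those $y$ in $Z$ for which $\bar y$ is within $30H$ steps of $m$. Restricting both complexes to $Z'$ does not change their relative homology.

All witnesses for points of $Z'$ are within $40H$ steps of $m$. By thinness, the set $Q$ of vertices of $J_t$ in this range has size bounded by a constant. Define the {\em type} of $y$ in $Z'$ to be the function on $Q$ whose value at $q$ is $\langle y,q\rangle$ if $q\in W(\bar y)$ and $\langle y,q\rangle\leq3r/2+10\rho$, and $\infty$ otherwise. The number of types is at most a constant $\tau$. Whether a subset of $Z'$ is a simplex of either complex depends only on the set of types of its points. Hence the map that sends each point to a chosen point of the same type is contiguous to the identity. Both restricted complexes are then homotopy equivalent to complexes with at most $\tau$ vertices, and their relative homology has dimension at most $2^{\tau+1}$.
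\end{proof}

\begin{thm}\label{threehalves}
Let $\mathcal G$ be a minor-closed class that excludes an apex graph and some $\K_{4,p}$, and let $c>3/2$. For every $\mathcal G$-metric $Z$ with $n$ points, $\VR(Z)$ has $O(n)$ bars that are $c$-long, in all degrees together.
\end{thm}
\begin{proof}
We use the nets of~\ref{nets}, with $\frac32\lambda^3\leq c$, and choose $\delta\leq\eps/10$. There are $n$ bars in degree $0$. A $c$-long bar of positive degree is born in some interval $(r_{j-1},r_j]$, and then it contains $[r_j,\frac32r_{j+2}]$. For fixed $j$, the number of such bars is at most the rank, in positive degrees, of the map induced by $\VR_{r_j}(Z)\subset\VR_{\frac32r_{j+2}}(Z)$.

This inclusion is contiguous to $p_j$, which factors through $\VR_{r_{j+1}}(Z_j)$. The latter complex consists of $\VR_{r_{j+1}}(A_j^1)$ and isolated vertices. Apply Propositions~\ref{sandwich} and~\ref{betti} to the set $A_j^1$ at the scale $r_{j+1}$. They give a complex $V$ with
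\[\VR_{r_{j+1}}(A_j^1)\subset V\subset\VR_{\frac32r_{j+2}}(Z),\qquad\beta(V)\leq C|A_j^1|.\]
The rank is thus at most $C|A_j^1|$. Sum over $j$ and use Proposition~\ref{netcount}.
\end{proof}

\section{Approximations of polynomial size}\label{poly}
The bound on chains in the next proof is a form of the bounds on semi-ladders in~\cite{FPST} and on scatter dimension in~\cite{BP}. We derive it from the skew version of Bollob\'as' theorem~\cite{Frankl}. It states that if $|L_i|\leq a$, $|R_i|\leq b$ and $L_i\cap R_i=\emptyset$ for $1\leq i\leq k$, and $L_i\cap R_l\neq\emptyset$ for $i<l$, then $k\leq\binom{a+b}{a}$.

\begin{thm}\label{polynomial}
Fix $h$ and $c>1$. For every $\K_h$-minor-free metric $Z$ with $n$ points, $\VR(Z)$ has a $c$-approximation of size polynomial in $n$ and of dimension bounded by a constant.
\end{thm}
\begin{proof}
Choose $\delta$ such that $\lambda:=1+6\delta$ satisfies $\lambda^2\leq c$. At the scale $r=\lambda^j$, write $x\sim y$ if $x,y$ in $Z$ have a $\lambda r$-witness. By~\ref{witness} this relation is reflexive, and its clique complex $V_j$ satisfies $\VR_{\lambda^j}(Z)\subset V_j\subset\VR_{\lambda^{j+1}}(Z)$. If $V_j$ is made to appear at the scale $\lambda^{j+1}$, we obtain a $\lambda^2$-approximation. At most $n^2$ of these nested clique complexes are distinct. We keep only those, and number them consecutively.

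Fix one of them, with its scale $r$. Put
\begin{align*}
L(x)&:=\{(m,\langle x,m\rangle)\mid m\in W(\bar x)\},\\
R(y)&:=\{(m,i\rho)\mid m\in W(\bar y),\ i\in\mathbb Z_{\geq0},\ i\rho+\langle y,m\rangle\leq\lambda r\}.
\end{align*}
The sizes of these sets are bounded by a constant, and $x\sim y$ if and only if $L(x)$ meets $R(y)$. Call a subset of $Z$ {\em closed} if it has the form $S^\perp:=\{x\mid x\sim y\text{ for all }y\in S\}$ with $S\subset Z$. Given closed sets $F_0\subsetneq\dots\subsetneq F_k$, choose $x_i$ in $F_i\setminus F_{i-1}$, and $y_i$ related to all of $F_{i-1}$ but not to $x_i$. The skew Bollob\'as theorem for $L(x_i)$ and $R(y_i)$ gives $k\leq\ell$ for a constant $\ell$. In particular every closed set is $S^\perp$ with $|S|\leq\ell$, so there are at most $(n+1)^\ell$ closed sets.

Let $P_j$ be the poset of closed simplices of $V_j$. For $\sigma$ in $V_j$, the least closed set containing it is $\mathrm{cl}_j\sigma:=\sigma^{\perp\perp}$. This is a simplex, since $\sigma\subset\sigma^\perp$ gives $\sigma^{\perp\perp}\subset\sigma^\perp=(\sigma^{\perp\perp})^\perp$. Order the pairs $(l,F)$ with $F\in P_l$ coordinatewise. Let $N_j$ be the complex of chains of such pairs whose first coordinates are at most $j$ and differ by at most $1$. These chains have at most $2\ell+2$ elements, so $N$ has polynomial size.

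Let $f$ send a chain to its smallest set, and let $\sigma\in V_j$. Write $P_l(\sigma)$ for the poset of members of $P_l$ that contain $\sigma$. Then $N_j(\sigma)$ is the union, over $l\leq j$, of the nerves of the posets $P_{l-1}(\sigma)\sqcup P_l(\sigma)$, with the order above. Each non-empty one is contractible, because each of its elements $(i,F)$ satisfies $(i,F)\leq(l,\mathrm{cl}_lF)\geq(l,\mathrm{cl}_l\sigma)$. It meets the union of the earlier ones in the nerve of $P_{l-1}(\sigma)$, which has a least element as soon as that union is non-empty. So $N_j(\sigma)$ is contractible, and Proposition~\ref{model} applies.
\end{proof}

\begin{point}
The subdivision-Rips bifiltration consists of the posets of simplices of $\VR_r(Z)$ with at least $k$ vertices. In Proposition~\ref{model}, keeping only the $\sigma$ with $|\sigma|\geq k$ and the $\alpha$ with $|f(\alpha)|\geq k$ does not change the complexes $N_r(\sigma)$. Hence Theorems~\ref{linear} and~\ref{polynomial} also hold for this bifiltration, with the same sizes and with no error in $k$. For doubling metrics, approximations with skeleta of polynomial size were constructed in~\cite{LM2}.
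\end{point}

\section{Vietoris-Rips of three families of graphs}
We finish with examples that match the upper bounds. Let $D_t$ consist of two disjoint simplices, with $t$ vertices each, connected by the $t$ edges of a perfect matching. This is a clique complex, homotopy equivalent to a wedge of $t-1$ circles. Recall that total reduced Betti numbers multiply under joins.

\begin{point}\label{ex1}
Connect two vertices $a,b$ by three paths of length $1$. On each path take the $2t$ points at distances $\frac12\pm\frac{l}{4t}$ from $a$, for $1\leq l\leq t$, so that $n=6t$. Points on the same path are at most $\frac12$ apart. Points at positions $s$ and $s'$ on different paths are at distance $1-|s+s'-1|$. So for $r$ slightly below $1$, the only missing edges are between points on different paths with $s+s'=1$. The complex $\VR_r(Z)$ is then the join of $t$ copies of $D_3$, one for each $l$. There are at least $2^{n/6}$ bars.
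\end{point}

\begin{point}\label{ex32}
Connect two vertices $a,b$ by $t$ paths $a,z_i,b$ with edge lengths $\frac34,\frac34$, and by $t$ paths $a,x_i,y_i,b$ with edge lengths $\frac14,1,\frac14$. Let $Z$ consist of all the $x_i$, $y_i$ and $z_i$. For $i\neq j$ and all $l$:
\begin{gather*}
d(x_i,x_j)=d(y_i,y_j)=\tfrac12,\qquad d(x_i,y_i)=d(x_i,z_l)=d(y_i,z_l)=1,\\
d(x_i,y_j)=d(z_i,z_j)=\tfrac32.
\end{gather*}
For all $r$ in $[1,\frac32)$, the complex $\VR_r(Z)$ is the join of $D_t$ with a discrete set of $t$ points. Hence $(t-1)^2$ bars of degree $2$ contain $[1,\frac32)$, while $n=3t$. This graph and the one in~\ref{ex1} are planar and have no $\K_4$ minor.
\end{point}

\begin{point}\label{ex2}
Let $k\geq2$ and let $A$ be a set of $2k$ vertices. For every $k$-element subset $S\subset A$ and $1\leq i\leq t$, add a vertex $x_{S,i}$. Connect it to every element of $S$ by an edge of length $\frac12$, and to $x_{A\setminus S,i}$ by an edge of length $1$.

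This graph has a tree decomposition with a central bag $A$. For every $i$, and one $S$ from every complementary pair, attach to it the bag $A\cup\{x_{S,i}\}$, followed by the bag $(A\setminus S)\cup\{x_{S,i},x_{A\setminus S,i}\}$. The treewidth is at most $2k$, so there is no $\K_{2k+2}$ minor.

Let $Z$ consist of the vertices $x_{S,i}$. Its distances are integers, and two $k$-element subsets of $A$ intersect unless they are complementary. So for all $r$ in $[1,2)$, the complex $\VR_r(Z)$ is the join of $\mu:=\frac12\binom{2k}{k}$ copies of $D_t$. Hence $(t-1)^\mu$ bars contain $[1,2)$, while $n=2\mu t$. For $k=2$ this gives $\K_6$-minor-free metrics with $\Omega(n^3)$ such bars.
\end{point}

\begin{thm}\label{main}
Let $\mathcal G$ and $\theta$ be one of the following:
\begin{itemize}
\item the planar graphs, the graphs embeddable in a fixed closed surface, the $\K_4$-minor-free graphs, or the $\K_5$-minor-free graphs, with $\theta=3/2$;
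\item the $\K_h$-minor-free graphs for some $h\geq6$, with $\theta=2$.
\end{itemize}
Let $B_c(n)$ be the largest number of $c$-long bars of $\VR(Z)$, in all degrees together, over the $\mathcal G$-metrics $Z$ with at most $n$ points.
\begin{enumerate}
\item If $c>\theta$, then $B_c(n)=\Theta(n)$.
\item If $1<c<\theta$, then $B_c(n)$ is at least $\Omega(n^2)$ and at most polynomial in $n$. In particular, $c$-approximations of linear size do not exist in general.
\item If $c=1$, then $B_c(n)=2^{\Theta(n)}$.
\end{enumerate}
\end{thm}
\begin{proof}
The $n$ bars of degree $0$ are $c$-long. The upper bound in (1) is Theorem~\ref{threehalves} when $\theta=3/2$, and follows from Theorem~\ref{linear} and~\ref{bars} when $\theta=2$. In (2), the upper bound follows from Theorem~\ref{polynomial} and~\ref{bars}. The lower bound is given by~\ref{ex32} and~\ref{ex2}, and by~\ref{bars} it also applies to the sizes of approximations. Statement (3) follows from~\ref{ex1} and the fact that $\VR(Z)$ has fewer than $2^n$ simplices.
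\end{proof}

\end{document}
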